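\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CP}{\mathbb{CP}}
\begin{document}

\begin{center}
{\large\bf Maximal number of vacua and fermion generations\\ for three higgses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the model of Kiselev, three higgses with a common abelian charge have three
degenerate vacua, and each vacuum supports a generation of fermions. The
possible numbers of isolated vacua are determined here for all renormalizable
potentials of these fields. The number never exceeds ten, and every value from
one to ten occurs. Ten vacua are reached by an explicit $Z_3$-invariant
potential. The same sharp bound holds for the neutral vacua of three
electroweak doublets, where the largest known degeneracy was eight. For $n$
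higgses the maximal number lies between a constant multiple of $4^n/n^{3/2}$
and $9^n/8$.
\end{abstract}

\section*{Introduction}

The Standard Model takes the number of fermion generations as an input.
Kiselev \cite{kis} proposed to tie this number to the scalar sector. If the
Higgs potential has several gauge-inequivalent minima of equal depth, a fermion
acquires a different mass over each of them, and one generation is introduced
for each minimum. He constructed a potential of two higgses with two such
minima, and a potential of three higgses with three minima permuted by $Z_3$.
These examples do not tell how many generations the mechanism can supply with a
given set of fields.

The same counting problem arises, with no reference to generations, in models
with several Higgs doublets. A symmetry group can be broken completely only if
the potential has as many vacua as the group has elements, and complete
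breaking is closely connected with realistic quark masses and mixing
\cite{fel}. Earlier work on the problem is of three kinds:

1. Two fields. Ivanov \cite{iv2} showed that the general two-doublet potential
has at most two minima when their number is finite.

2. Three fields. Six degenerate neutral minima were exhibited in \cite{ivn}.
Eight occur in the model of Weinberg and Branco \cite{wb} and in the $A_4$ and
$S_4$ models \cite{dik}. Ivanov and Nishi \cite{in} went through all finite
symmetry groups and found no larger degeneracy. They introduced the maximal
number $p_n$ of degenerate minima for $n$ doublets, recorded $p_2=2$ and
$p_3\ge 8$, and pointed out that some analogue of B\'ezout's theorem must bound
$p_n$. To our knowledge, neither a better example nor the value of $p_3$ has
been given since.

3. Zeros of nonnegative polynomials. Choi, Lam and Reznick \cite{clr} bounded
the number of isolated real zeros of ternary sextics and quaternary quartics,
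and Quarez \cite{qu} treated real biquadratic forms. These results do not cover
gauge-invariant functions of complex fields. We do borrow from this subject the
device of turning each zero into a small component of a real hypersurface.

In this paper we solve the problem for three higgses. Below, $p_n$ denotes the
maximal number of isolated vacua of a renormalizable potential for $n$ complex
scalars with a common abelian charge. We show that it is also the maximal
number of isolated neutral vacua for $n$ doublets. The main result is
\begin{equation}
p_3=10,
\label{main}
\end{equation}
and every number from 1 to 10 is realized. The upper bound assumes no symmetry,
no sign of the mass terms and no nondegeneracy of the minima. The potential
that reaches it has the $Z_3$ charges $\{0,1,-1\}$ used in \cite{kis}, and the
three vacua of that paper are among its ten.\footnote{All statements refer to
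the classical potential. The assignment of a generation to a vacuum is the
postulate of \cite{kis}, and our count of vacua does not depend on it. The
relations for quark mixing in \cite{kis} rest on further conditions imposed on
the mass matrix, and we make no claim about them.}

Section 1 sets up the method and illustrates it on two higgses, where it
reproduces the known answer. In Section 2 we construct the potential with ten
vacua, prove that eleven are impossible, and draw the consequences for
generations and for doublets. Section 3 gives estimates for any number of
higgses. The Conclusion collects the results.

\section{Two higgses}

We begin with notation valid for any $n\ge2$. The fields $h=(h_1,\dots,h_n)$
have the same abelian charge and couple to a chiral fermion through
\begin{equation}
L_m=\bar\psi_R\psi_L\sum_i g_ih_i+\mbox{h.c.}
\label{yuk}
\end{equation}
The general renormalizable potential is the real function
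\begin{equation}
V=V_2+V_4,\qquad V_2=\sum\mu_{ij}h_i^*h_j,\qquad
V_4=\sum\lambda_{ijkl}h_i^*h_j^*h_kh_l .
\end{equation}
A real polynomial of the same type as $V_4$ will be called a \emph{form}. The
sign of a form depends only on the point $[h]$ of the projective space
$\CP^{n-1}$, and its zeros are counted in that space.

A \emph{vacuum} is a gauge orbit of global minima of $V$. It is \emph{isolated}
if no other vacua lie arbitrarily close to it. We write $N$ for the number of
isolated vacua. Over a vacuum $h$ the fermion has the mass
$m=|\sum g_ih_i|$.

\subsection{Vacua and real hypersurfaces}

Let the minimal energy be $-E$, so that $E\ge0$. At a vacuum we have
$V_2+V_4=-E$, and stationarity under a rescaling of $h$ gives $V_2+2V_4=0$.
Hence $V_2=-2E$ and $V_4=E$.

If $E=0$, every multiple of a vacuum is again a vacuum. Only $h=0$ can then be
isolated, and $N\le1$. For $E>0$ put $\ell=-V_2/(2E)$ and $F=V_4/E-\ell^2$.
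Then $F$ is a form and
\begin{equation}
V+E=E\,[(1-\ell)^2+F].
\label{red}
\end{equation}
The vacua are the orbits with $\ell=1$ and $F=0$. Let
$\Omega\subset\CP^{n-1}$ be the open set where $\ell>0$. Over each point of
$\Omega$ there is exactly one gauge orbit with $\ell=1$, and it depends
continuously on the point. So (\ref{red}) shows that $F\ge0$ on $\Omega$, and
that isolated vacua correspond to isolated zeros of $F$ in $\Omega$. Outside
$\Omega$ the form may be negative.

Conversely, let a form $F\ge0$ have exactly $N\ge1$ zeros, and let
$|h|^2=\sum|h_i|^2$. Then
\begin{equation}
V=\lambda(|h|^2-\eta^2)^2+\kappa F,\qquad \lambda,\kappa,\eta>0,
\label{conv}
\end{equation}
has exactly $N$ vacua. The additive constant in (\ref{conv}) is immaterial. If
no zero of $F$ has $h_1=0$, one may replace $|h|^2$ by $|h_1|^2$.

To bound $N$, take any finite set of $N$ isolated zeros in $\Omega$. Surround
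them by disjoint closed balls on whose boundaries $F>0$. For small
$\epsilon>0$ the form
$$
G=F-\epsilon|h|^4
$$
is negative at the centres and positive on the boundaries. These inequalities
survive a small change of the coefficients of $G$.

Now replace $h^*$ in $G$ by independent variables $w$. The equation $G(h,w)=0$
defines a complex hypersurface
$$
X\subset\CP^{n-1}\times\CP^{n-1}
$$
of bidegree $(2,2)$. By Bertini's theorem, the coefficients for which $X$ is
singular satisfy a nontrivial polynomial equation. The forms are a real
subspace whose complexification is the whole space of coefficients, so this
equation cannot hold on an open set of forms. After a small change of $G$ we
may therefore assume that $X$ is smooth.

Since $G$ is real, $X$ carries the antiholomorphic involution
$$
\sigma(h,w)=(w^*,h^*).
$$
Its fixed set $X^\sigma$ is the zero set of $G$ in $\CP^{n-1}$, and it is a
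closed smooth manifold of real dimension $2n-3$. It meets the interior of every
ball and avoids every boundary. Thus,
\begin{equation}
N\le\mbox{number of connected components of }X^\sigma .
\label{comp}
\end{equation}

\subsection{Number of generations}

For $n=2$ the hypersurface $X$ is a curve of genus one. By Harnack's theorem, a
real curve of genus $g$ has at most $g+1$ components, so $N\le2$. The form
\begin{equation}
F_{(2)}=(|h_1|^2-|h_2|^2)^2+[\Im(h_1^*h_2)]^2
\label{f2}
\end{equation}
vanishes exactly at $(1,\pm1)$. Thus, $p_2=2$, in agreement with \cite{iv2},
and the two-generation model of \cite{kis} is already maximal.

\section{Three higgses}

Put $\omega=e^{2\pi i/3}$, and let $Z_3$ act by
$(h_1,h_2,h_3)\to(h_1,\omega h_2,\omega^{-1}h_3)$. Consider the potential
\begin{equation}
V=\lambda(|h_1|^2-\eta^2)^2+\kappa F,\qquad\lambda,\kappa,\eta>0,
\label{v10}
\end{equation}
with\footnote{The form was suggested by the classical fact that two general
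twisted cubics have ten common secants; see \cite{sec} for a recent study of
real cubics. After a rescaling, the quadrics $h_2^2$, $h_1h_3$, $h_3^2$,
$h_1h_2$, $P$, $Q$ appearing below are the Pl\"ucker coordinates of a secant.
The form $F$ pairs this line with its image under a quaternionic conjugation.
The derivation does not use this remark.}
\begin{align}
F={}&21|h_2|^4+|h_3|^4-7|h_2|^2|h_3|^2+15|h_1|^2|h_2|^2+35|h_1|^2|h_3|^2
\nonumber\\
&+\Re\left[5\,h_1h_2h_3^{*2}-35\,h_1h_3h_2^{*2}-35\,h_1^2h_2^*h_3^*\right].
\label{f10}
\end{align}
It is invariant under $Z_3$ and under {\sf CP}, which acts by $h\to h^*$.

\subsection{Potential with ten vacua}

Introduce the auxiliary quantities
\begin{align*}
A&=h_3^{*2}-6h_2^2+5h_1h_3, & P&=h_2h_3,\\
B&=h_1^*h_2^*+h_2^2-2h_1h_3, & Q&=h_2h_3+5h_1^2,
\end{align*}
which are not gauge invariant. The expression
$$
W=|A|^2+5\Re(A^*B)+15|B|^2
$$
is positive definite in $A$ and $B$, because $5^2<4\cdot15$. Expanding it gives
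\begin{align*}
W={}&21|h_2|^4+|h_3|^4+15|h_1|^2|h_2|^2+35|h_1|^2|h_3|^2\\
&+\Re\left[5\,h_1h_2h_3^{*2}-35\,h_1h_3h_2^{*2}\right]-7\Re(PQ).
\end{align*}
The form (\ref{f10}) is the same expression with $\Re(P^*Q)$ in place of
$\Re(PQ)$. Therefore
\begin{equation}
F=W-14\,\Im P\,\Im Q .
\label{id1}
\end{equation}
A second expansion gives
\begin{equation}
h_2^2A^*+5h_1h_3B^*=PQ-|h_2|^4-5|h_2^2-h_1h_3|^2-5|h_1h_3|^2 .
\label{id2}
\end{equation}

Any configuration can be brought to a gauge in which $P$ is real. In that gauge
(\ref{id1}) reads $F=W$. Hence $F\ge0$ for all fields, and the zeros of $F$ are
the solutions of
\begin{equation}
\Im P=0,\qquad A=0,\qquad B=0 .
\label{sys}
\end{equation}

If $h_2=0$, then (\ref{id2}) gives $h_1h_3=0$, and $A=0$ gives $h_3=0$. This is
the zero $(1,0,0)$.

Let $h_2\ne0$. By (\ref{id2}) we have $PQ>0$. So $P\neq0$ and $Q$ is real,
which makes $h_1^2$ real. Also $h_1\ne0$, since otherwise $B=h_2^2\ne0$. The
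system (\ref{sys}) is preserved by $h\to ih$ and by real rescalings, so we may
set $h_1=1$. Write $h_2=xe^{i\phi}$ and $h_3=ye^{-i\phi}$ with real nonzero $x$
and $y$. The equation $B=0$ becomes
$$
x+x^2e^{3i\phi}-2y=0 .
$$
It follows that $e^{3i\phi}$ is real. Allowing both signs of $x$ and $y$, we
can take $e^{i\phi}=\omega^k$. Then $y=x(x+1)/2$, and
\begin{equation}
\omega^{k}A=y^2-6x^2+5y=\tfrac14\,x\,(x-1)(x-2)(x+5).
\label{cub}
\end{equation}
So $(x,y)$ is one of $(1,1)$, $(2,3)$, $(-5,10)$. The vacua of (\ref{v10}) are
therefore exactly $h=\eta z$, where
\begin{equation}
z=(1,0,0),\quad(1,\omega^k,\omega^{-k}),\quad(1,2\omega^k,3\omega^{-k}),
\quad(1,-5\omega^k,10\omega^{-k}),
\label{vac}
\end{equation}
and $k=0,1,2$. These ten configurations are gauge inequivalent. The first
triple is the set of vacua of \cite{kis}. Since $F$ has no zero with $h_1=0$,
the quartic part $\lambda|h_1|^4+\kappa F$ is strictly positive for $h\ne0$.

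We shall also need the fact that the ten zeros are nondegenerate in $\CP^2$.
Near $(1,0,0)$, in the chart $h_1=1$, the quadratic part of $F$ is
$$
15|h_2|^2+35|h_3|^2-35\Re(h_2h_3).
$$
It is positive definite because $35^2<4\cdot15\cdot35$.

By symmetry it remains to treat the real zeros $(1,x,y)$ with $xy\ne0$. Near
such a point the conditions $\Re h_1=1$ and $\Im P=0$ give a chart of $\CP^2$,
in which $F=W$. We must show that $\delta A=\delta B=0$ implies $\delta h=0$.
The coefficients of $A$ and $B$ are real, so real and imaginary variations
separate.

For real variations the claim holds because $\partial B/\partial y=-2$ and the
roots in (\ref{cub}) are simple. An imaginary variation within the chart has
the shape $\delta h=i(\alpha,x\beta,-y\beta)$. To first order, the imaginary
part of (\ref{id2}) gives $10xy\alpha=0$. Then $\delta B=3ix^2\beta$ gives
$\beta=0$.

Thus, the potential (\ref{v10}) has exactly ten vacua, and all five physical
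scalars are massive in each of them.

\subsection{Upper bound}

We now bound the right side of (\ref{comp}). All cohomology is taken with
coefficients in $Z_2$. We use the Borel--Swan inequality \cite{bs,dk}, which
states that a smooth involution $\sigma$ of a closed manifold $X$ satisfies
\begin{equation}
\sum_q\dim H^q(X^\sigma)\le\sum_q t_q,\qquad
t_q=\dim\frac{\ker(1+\sigma^*)}{{\rm im}\,(1+\sigma^*)}\quad\mbox{on }H^q(X).
\label{bs}
\end{equation}
If $\sigma^*$ permutes a basis of $H^q(X)$, then $t_q$ is the number of fixed
basis vectors. In all cases $t_q\le\dim H^q(X)$.

Each component of $X^\sigma$ is a closed manifold of positive dimension. It
contributes at least 2 to the left side of (\ref{bs}), from the lowest and the
highest degree. Hence, for any $n$,
\begin{equation}
2N\le\sum_q t_q .
\label{2n}
\end{equation}

For $n=3$ the hypersurface $X$ has complex dimension three. Let $a$ and $b$ be
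the hyperplane classes of the two factors $\CP^2$. By the Lefschetz hyperplane
theorem, $H^0(X)$ is one-dimensional, $H^1(X)=0$, and $H^2(X)$ has the basis
$a,b$. The involution exchanges $a$ and $b$, so $t_2=0$. Poincar\'e duality is
compatible with $\sigma^*$ and gives the dual spaces in degrees 6, 5 and 4.
Therefore
$$
t_0=t_6=1,\qquad t_1=t_2=t_4=t_5=0 .
$$

The middle degree is fixed by the Euler characteristic. By the adjunction
formula, $\chi(X)$ is the coefficient of $a^2b^2$ in
$$
(1+a)^3(1+b)^3\,\frac{2(a+b)}{1+2(a+b)} .
$$
The four powers of $2(a+b)$ in the expansion of the fraction give
$$
\chi(X)=36-96+144-96=-12 .
$$
The even degrees have total dimension $1+2+2+1=6$. So $\dim H^3(X)=18$, and
(\ref{2n}) becomes
\begin{equation}
2N\le1+18+1=20 .
\end{equation}

Thus, no renormalizable potential of three higgses has more than ten isolated
vacua. Together with (\ref{vac}) this proves (\ref{main}).

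\subsection{Generations and their masses}

Next we show that every smaller number of vacua occurs. Label the points
(\ref{vac}) by $z_1,\dots,z_{10}$. In the chart $h_1=1$ consider the ten
functions
$$
1,\ |h_2|^2,\ h_2h_3,\ |h_2|^4;\qquad
h_2,\ h_2^{*2},\ h_2|h_2|^2;\qquad
h_2^*,\ h_2^2,\ h_2^*|h_2|^2 .
$$
Each is a complex combination of forms. Their values at the vacua are
$$
1,\ x^2,\ \tfrac12(x^2+x^3),\ x^4;\qquad
(x,x^2,x^3)\,\omega^k;\qquad(x,x^2,x^3)\,\omega^{-k},
$$
with $x=0,1,2,-5$.

A linear relation among these values splits according to the $Z_3$ charge. In
the first group the point $x=0$ removes the constant. What remains in each
group is a quadratic polynomial vanishing at $x=1,2,-5$, and such a polynomial
is zero. So the ten functions are independent on the ten points. Taking real
parts of suitable combinations, we obtain forms $G_r$ with
$G_r(z_s)=\delta_{rs}$.

Put $F_\tau=F+\sum_r\tau_rG_r$. The zeros of $F$ are nondegenerate. Hence, for
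small $\tau$, the function $F_\tau$ is strictly convex in a fixed small ball
about each $z_s$, with an interior minimum of value $e_s(\tau)$. By compactness
of $\CP^2$, it is positive outside these balls. At $\tau=0$ we have $e_s=0$ and
$\partial e_s/\partial\tau_r=\delta_{rs}$. By the inverse function theorem, the
ten small numbers $e_s$ can be prescribed at will.

Choose $N$ of them to be zero and the others to be positive. Then (\ref{v10})
with $F_\tau$ in place of $F$ has exactly $N$ vacua, all nondegenerate. The
fermion masses $|\sum g_ih_i|$ over them are pairwise different for generic
$g_i$, since two such functions of $g$ coincide only for gauge-equivalent
vacua. Thus, with three higgses the mechanism of \cite{kis} supplies any number
of generations from one to ten, and no larger number.

For the maximal potential the masses are $m_0=\eta|g_1|$ and
$$
\eta\,|g_1+g_2x\omega^k+g_3y\omega^{-k}| .
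$$
The mean squared mass of a triple is
$M^2=\eta^2(|g_1|^2+x^2|g_2|^2+y^2|g_3|^2)$. Numbering the triples in the order
of (\ref{vac}), we find a sum rule valid for all Yukawa constants,
\begin{equation}
35M_1^2+M_3^2=21m_0^2+15M_2^2 .
\end{equation}

The equal depth of the four $Z_3$ orbits in (\ref{vac}) is a tuning, although
the ten local minima persist under any small change of the couplings. The three
vacua of \cite{kis} also rest on a tuning, because the potential used there is
not itself $Z_3$-invariant.\footnote{Its squared bracket takes the values 1 and
4 at the fields $(1,1,0)$ and $(1,\omega,0)$, while its other terms are
invariant.} That tuning can be removed by adding $(|h_2|^2-|h_1|^2)^2$ to $F$,
which leaves just the first triple. These three minima are nondegenerate, they
form one orbit, and $V_4$ is strictly positive. So every nearby
$Z_3$-invariant potential has exactly three vacua, an instance of the
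spontaneous breaking of $Z_3$ described in \cite{in}.

\subsection{Electroweak doublets}

The potential of $n$ doublets $\Phi_i$ with equal hypercharge is a quadratic
polynomial in $K_{ij}=\Phi_i^\dagger\Phi_j$. The matrix $K$ labels the gauge
orbit, and it is nonnegative of rank at most two \cite{ivn}. Neutral
configurations are those with $K_{ij}=h_i^*h_j$. On them the potential reduces
to an abelian one, and an isolated neutral vacuum is an isolated vacuum of the
reduced potential. So there are at most $p_n$ isolated neutral vacua.

In the other direction, take an abelian potential with $E>0$ and write it as in
(\ref{red}). Extend $\ell$ linearly, and $F$ to a real quadratic form
$\tilde F(K)$. This extends the potential to a polynomial $\tilde V(K)$. Put
$$
D_{ij}=K_{ii}K_{jj}-|K_{ij}|^2\ge0 .
$$
Write $K=k_1\Pi_1+k_2\Pi_2$, where $k_1\ge k_2\ge0$ and $\Pi_{1,2}$ are
orthogonal projectors of rank one. Then $\sum_{i<j}D_{ij}=k_1k_2$.

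Suppose first that $F\ge0$ everywhere, as in all our examples. Then
\begin{equation}
\tilde F(K)\ge k_1^2\tilde F(\Pi_1)+k_2^2\tilde F(\Pi_2)-Ck_1k_2\ge-Ck_1k_2,
\label{ck}
\end{equation}
where $C$ bounds the cross term over all pairs of projectors. After we add
$\Lambda\sum_{i<j}D_{ij}$ with $\Lambda>C$, the form is nonnegative and
vanishes only at the neutral zeros of $F$. The global minima of the doublet
potential are then exactly the original vacua.

The same conclusion holds without the assumption on $F$. Let
$\|K\|=k_1+k_2$, and let $U=\tilde V+E$, so that $U\ge0$ on neutral
configurations. The constant term cancels in
$$
U(K)=U(k_1\Pi_1)+[\tilde V(k_2\Pi_2)+\mbox{cross term}] .
$$
The bracket is bounded in modulus by $C'(k_2+k_1k_2)$, because $k_2\le k_1$.
Since $U(0)=E>0$, there is $k_0>0$ such that $U>0$ for $\|K\|\le 2k_0$. For
larger $K$ we have $k_1>k_0$, and the bracket is at least
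$-C'(1+1/k_0)k_1k_2$. So a large multiple of $\sum D_{ij}$ again excludes all
charge-breaking vacua. The maximal number of isolated neutral vacua is
therefore exactly $p_n$.

Thus, three doublets can have ten degenerate neutral vacua, and cannot have
more isolated ones. A symmetry of the potential permutes these vacua. Hence the
unbroken subgroup at an isolated neutral vacuum has index at most ten in the
symmetry group, generalized {\sf CP} transformations included. This gives a
single reason for the case-by-case finding of \cite{in} that groups such as
$S_3\times Z_2^*$ and $D_4\times Z_2^*$, of orders 12 and 16, cannot be broken
completely.

The restriction to neutral vacua is needed, as we now show. Extend (\ref{f10})
by
\begin{align*}
\tilde F&=u+15|K_{12}|^2+35|K_{13}|^2
+\Re\left[5K_{31}K_{32}-35K_{21}K_{23}-35K_{21}K_{31}\right],\\
u&=(\sqrt{21}\,K_{22}-K_{33})^2+(2\sqrt{21}-7)|K_{23}|^2\ge0,
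\end{align*}
and put $T=\tilde F+\Lambda(D_{12}+D_{13})$. Choose the gauge
$\Phi_1=(0,h_1)$ and $\Phi_j=(c_j,h_j)$ for $j=2,3$. Write $h'=(h_2,h_3)$ and
$c=(c_2,c_3)$. Then $D_{12}+D_{13}=|h_1|^2|c|^2$.

There are positive constants $C_1$, $C_2$, $\delta$ such that
\begin{align}
\tilde F&\ge u/2-C_1|h_1|^2|h'|^2,\label{e1}\\
\tilde F&\ge F(h)-C_2|h|^2|c|^2,\label{e2}\\
u&\ge\delta|h'|^4\quad\mbox{if }|c|\le\delta|h'| .\label{e3}
\end{align}
For (\ref{e1}), use $|K_{1j}|=|h_1||h_j|$ and absorb the terms linear in
$K_{23}$ into half of the last term of $u$. For (\ref{e2}), write $K$ as the
sum of the rank-one matrices built from $h$ and from $(0,c)$, and use
$F(0,c)\ge0$. The bound (\ref{e3}) follows by continuity and homogeneity,
since $u=F(0,h')>0$ at $c=0$, $h'\ne0$.

Take $\Lambda$ larger than both $C_2(1+2C_1/\delta)$ and $C_1/\delta^2$, and
let $h_1\ne0$. If $2C_1|h_1|^2\ge\delta|h'|^2$, then (\ref{e2}) shows that
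$T\ge0$, with equality only for $c=0$ and $F(h)=0$. If
$2C_1|h_1|^2<\delta|h'|^2$, then $T>0$. This follows from (\ref{e1}) and
(\ref{e3}) when $|c|\le\delta|h'|$, and from (\ref{e1}) and the $\Lambda$ term
otherwise. Finally, at $h_1=0$ we have $T=u$, which vanishes only for
$K\propto{\rm diag}(0,1,\sqrt{21})$.

Thus, $\lambda({\rm tr}\,K-\eta^2)^2+\kappa T$ has eleven vacua, ten neutral
and one charge-breaking. We have not determined the maximum when
charge-breaking vacua are counted too.

\section{Arbitrary number of higgses}

The argument of Section 2.2 extends to any $n$. Now $X$ has complex dimension
$d=2n-3$. Below the middle degree, the odd cohomology vanishes, and $H^{2j}(X)$
has the basis $a^ib^{j-i}$, where $0\le i\le j\le n-2$. The involution fixes
one basis vector for even $j$ and none for odd $j$. By duality, the degrees
other than $d$ have total dimension $n(n-1)$, and they contribute
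$2\lfloor n/2\rfloor$ to $\sum t_q$.

The Euler characteristic is the coefficient of $(ab)^{n-1}$ in
$$
(1+a)^n(1+b)^n\left[1-\frac1{1+2(a+b)}\right].
$$
It equals $n^2-S_n$, where
$$
S_n=\sum_{i,j=0}^{n-1}(-2)^{i+j}\binom{i+j}{i}\binom n{i+1}\binom n{j+1}.
$$
The identity $\binom{i+j}{i}=\sum_l\binom il\binom jl$ turns this into
$S_n=\sum_l s_l^2$, with
\begin{equation}
\sum_l s_l\xi^l=\sum_{i=0}^{n-1}\binom n{i+1}(-2-2\xi)^i
=\sum_{k=0}^{n-1}(-1-2\xi)^k .
\label{gen}
\end{equation}
Hence $\dim H^d(X)=n(n-1)-\chi(X)=S_n-n$, and (\ref{2n}) gives $2N\le S_n$.
Also $\sum|s_l|\le(3^n-1)/2$ by (\ref{gen}). Therefore
\begin{equation}
p_n\le\lfloor S_n/2\rfloor<9^n/8 .
\label{up}
\end{equation}

Lower bounds for small $n$ come from adding forms. Let $F'(h_1,h')$ and
$F''(h_1,h'')$ be nonnegative, with disjoint sets of fields $h'$ and $h''$.
Suppose they have $N'$ and $N''$ zeros, none with $h_1=0$. Then $F'+F''$ has
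exactly $N'N''$ zeros, none with $h_1=0$. Using (\ref{f2}) and (\ref{f10}) as
building blocks, we get
\begin{equation}
p_{2k+1}\ge10^k,\qquad p_{2k+2}\ge2\cdot10^k .
\label{low}
\end{equation}
Table \ref{tab} compares (\ref{low}) with (\ref{up}).

\begin{table}[th]
\caption{Bounds on the maximal number $p_n$ of isolated vacua.}
\begin{center}
\begin{tabular}{|l|r|r|r|r|r|}
\hline
number of higgses $n$ & 2 & 3 & 4 & 5 & 6\\
\hline
lower bound (\ref{low}) & 2 & 10 & 20 & 100 & 200\\
upper bound (\ref{up}) & 2 & 10 & 72 & 552 & 4434\\
\hline
\end{tabular}
\end{center}
\label{tab}
\end{table}

For large $n$ a stronger bound follows from a theorem of Sottile \cite{sot}.
For $n\ge3$ there are $2n-4$ real subspaces of codimension two in $\CP^{n-1}$
such that exactly $\frac1{n-1}\binom{2n-4}{n-2}$ lines meet all of them, and
all these lines are real. Let the $r$-th subspace be $\alpha_r=\beta_r=0$,
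where $\alpha_r$ and $\beta_r$ are linear functions with real coefficients.
Consider the form
$$
F=\Big|\sum_ih_i^2\Big|^2
+\sum_{r=1}^{2n-4}\Big[\Im\big(\alpha_r(h)^*\beta_r(h)\big)\Big]^2 .
$$

Write $h=v+iv'$ with real vectors $v$ and $v'$. The first term vanishes when
$v$ and $v'$ are orthogonal and of equal length. Such points of $\CP^{n-1}$
correspond one to one to oriented real planes in $\mathbb R^n$. The $r$-th
bracket equals $\alpha_r(v)\beta_r(v')-\alpha_r(v')\beta_r(v)$. It vanishes
exactly when the projective line through $v$ and $v'$ meets the $r$-th
subspace. Each of Sottile's lines thus gives two zeros, one for each
orientation, and there are no others. Hence
\begin{equation}
p_n\ge\frac2{n-1}\binom{2n-4}{n-2}\sim\frac{4^n}{8\sqrt\pi\,n^{3/2}} .
\end{equation}

\section*{Conclusion}

We have determined how many isolated degenerate vacua a renormalizable
potential of three equally charged higgses can possess. Every number from one
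to ten occurs, and the topology of an associated complex threefold forbids
more. In the scheme of \cite{kis} these are all the possible numbers of fermion
generations. The value three is therefore not fixed by the number of higgses,
although it can be protected by an exact $Z_3$ symmetry.

The maximum is reached by the explicit potential (\ref{v10}), (\ref{f10}). For
three electroweak doublets it raises the largest known degeneracy from eight to
ten, and it settles the question of Ivanov and Nishi for neutral vacua.

For $n$ higgses the maximal number grows exponentially, with a base between 4
and 9. Its exact value for $n\ge4$ remains open, as does the maximum for three
doublets when charge-breaking vacua are included, which is at least eleven.

\end{document}
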